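\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title[Anisotropic isoparametric submanifolds]
{Anisotropic isoparametric submanifolds of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete submanifolds of Euclidean spaces with flat
anisotropic normal bundle and constant anisotropic principal
curvatures, for every smooth elliptic anisotropy. In codimension at
least two they are affinely equivalent to classical isoparametric
submanifolds, and we determine the Wulff shapes for which each of them
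occurs. For a real analytic anisotropy completeness is not needed. For
a smooth one, every local example is a linear projection of a
classical isoparametric submanifold, and generic projections to
codimension two all occur.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a smooth function $F:\Sp^{N-1}\to\R^+$ such that $A_F:=D^2F+FI$ is
positive definite everywhere. The map $\phi(u)=DF_u+F(u)u$ has
differential $A_F$ and parametrizes a closed hypersurface $W_F$ of
positive curvature by its outer normal. This is the \emph{Wulff shape}
of $F$, the unit sphere of a possibly non-reversible Minkowski norm.
Each hyperplane $u^\perp=T_{\phi(u)}W_F$ carries the inner product
$$\langle X,Y\rangle_u:=\langle A_F(u)^{-1}X,Y\rangle .$$

Consider a connected immersed submanifold $x:M^n\to\R^N$ of
codimension $k=N-n$, with tangent spaces $T_p\subset\R^N$ and second
fundamental form $II$. For a unit vector $u\in T_p^\perp$, the
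\emph{$F$-Weingarten operator} $S_u$ of $T_p$ is defined by
\begin{equation}\label{Su}
\langle S_uX,Y\rangle_u=II_u(X,Y):=\langle II(X,Y),u\rangle .
\end{equation}
Its eigenvalues are the \emph{anisotropic principal curvatures} in the
direction $u$ (cf.\ \cite{HCYR}). We call a unit normal field $\nu$
\emph{$F$-parallel} if $d(\phi\circ\nu)$ takes values in the tangent
spaces of $M$. This says that the anisotropic parallel translations
$x+t\phi\circ\nu$ preserve tangent spaces. We call $M$
\emph{anisotropic isoparametric} for $F$ if every unit normal vector
extends locally to an $F$-parallel field $\nu$ for which $S_\nu$ has
constant eigenvalues. The notion is unchanged if the same invertible
linear map is applied to $M$ and to $W_F$.

For $F\equiv1$ these are the isoparametric submanifolds, whose
structure theory is due to Terng \cite{Te}. Thorbergsson \cite{Th}
proved that the compact, full, irreducible ones of codimension at
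least three are principal orbits of isotropy representations of
symmetric spaces. Those of codimension two are isoparametric
hypersurfaces of spheres, for whose classification we refer to
\cite{CR}, \cite{Chi}.

For general $F$ and $k=1$ the unit normal is always $F$-parallel, and
Ge and Ma obtained the following.

\begin{pro}[\cite{GM}]\label{gema}
A complete anisotropic isoparametric hypersurface is, up to
translations and homotheties, a hyperplane, the Wulff shape, or a
cylinder over the Wulff shape of the restriction of $F$ to a great
subsphere.
\end{pro}

They also recorded an example of Palmer showing that this fails
locally, and suggested that it should hold locally for analytic $F$.
Isoparametric hypersurfaces have since been studied in Minkowski
spaces and other Finsler space forms (\cite{HYS}, \cite{HCYR}). In
higher codimension, Alexandrino, Alves and Javaloyes \cite{AAJ}
studied the equifocality of fibres of Finsler submersions, but we know
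of no classification for general $F$.

Proposition \ref{gema} might lead one to expect a different list for
each $F$, since every ovaloid is a Wulff shape after a translation.
Our main result shows that this freedom disappears as soon as
$k\geq2$.

\begin{thm}\label{main}
Let $x:M^n\to\R^N$ be anisotropic isoparametric for $F$, of
codimension $k\geq2$. Suppose that $M$ is complete, or that $F$ is
real analytic. Then there is $L\in GL(N,\R)$ such that $L\circ x$ is
isoparametric in the classical sense.
\end{thm}

No symmetry of $F$ is assumed, and the Euclidean structure in the
conclusion has to be constructed from $M$. Together with \cite{Te},
\cite{Th} and Proposition \ref{gema}, the theorem gives the
classification in all codimensions.

\begin{cor}\label{list}
The image of a complete anisotropic isoparametric submanifold of
codimension at least two is affinely equivalent to an extrinsic
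product, possibly lying in a proper subspace, whose factors are
\begin{enumerate}
\item Euclidean spaces or round spheres, or
\item isoparametric hypersurfaces of round spheres, or
\item principal orbits of isotropy representations of irreducible
symmetric spaces of rank at least three.
\end{enumerate}
In particular it is real algebraic, even if $F$ is merely smooth.
\end{cor}

It remains to say for which $F$ a given member of this list occurs. A
Euclidean factor is removed by restricting $F$ to its orthogonal
complement (Lemma \ref{cyl}). So let $M$ be a compact isoparametric
submanifold of a sphere centred at $0$. Its parallel and focal
submanifolds are the leaves of a singular foliation of $\R^N$. We call
the leaves of dimension $n$ \emph{regular}.

\begin{thm}\label{wulff}
Let $M$ be as above, of codimension $k\geq2$.
\begin{enumerate}
\item $M$ is anisotropic isoparametric for $F$ if and only if the
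translates of regular leaves that lie in $W_F$ have dense union in
$W_F$.
\item Suppose that $M$ is full, that its Coxeter group contains $-I$,
and that $F$ is even. Then $M$ is anisotropic isoparametric for $F$ if
and only if $W_F$ is a union of leaves.
\end{enumerate}
\end{thm}

Norms whose unit spheres are unions of leaves were considered by Xu
\cite{Xu} for $k=2$. By (2), a single submanifold can force a norm to
be of this kind. For instance, an even $F$ on the real $a\times b$
matrices, $2\leq a<b$, is $O(a)\times O(b)$-invariant if and only if
the matrices with one given list of distinct positive singular values
form an anisotropic isoparametric submanifold. In general the
translations in (1) may vary from leaf to leaf: one can take
$W_F=\{z+\varepsilon f(z):z\in\Sp^{N-1}\}$, where $f$ is any smooth
$\R^N$-valued function constant on the leaves and $\varepsilon$ is
small.

As for hypersurfaces, there are more local examples than global ones.
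In higher codimension all of them come from the classical theory.

\begin{thm}\label{local}
\begin{enumerate}
\item An anisotropic isoparametric submanifold of codimension at least
two is locally of the form $x=\pi\circ\hat x+\mathrm{const}$, where
$\hat x$ is a classical isoparametric immersion into some $\R^{N'}$
and $\pi:\R^{N'}\to\R^N$ is linear.
\item Conversely, let $\hat x:M^n\to\R^{N'}$ be isoparametric, with
distinct nonzero curvature normals $n_1,\dots,n_g$, $g\geq1$. Let
$\pi:\R^{N'}\to\R^{n+2}$ be a linear map which is injective on
$T_{p_0}+\R n_i(p_0)+\R n_j(p_0)$ for all $i,j$. Then, near $p_0$,
$\pi\circ\hat x$ is anisotropic isoparametric for some smooth $F$.
\end{enumerate}
\end{thm}

For example, projecting a product of $n$ circles shows that
$$x(\theta)=\sum_{i=1}^n(\sin\theta_i\,e_i+\cos\theta_i\,a_i)\in\R^{n+2},
\qquad a_i=e_i+e_{n+1}+i\,e_{n+2},$$
is anisotropic isoparametric near $\theta=0$ for some $F$. For
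$n\geq3$ it is not affinely equivalent to an isoparametric
submanifold. Indeed, the vectors $a_i$ joining the centres of its
curvature ellipses to $x(0)$ are linearly independent, so they cannot
lie in a normal plane. Thus the hypothesis of completeness or
analyticity in Theorem \ref{main} cannot be dropped.

The main difficulty is that $F$-parallel transport is nonlinear, and
so is the map $u\mapsto S_u$. We work at the normal directions in
which a principal curvature vanishes, which exist because $k\geq2$. In
Section \ref{parallel} we show that the second order geometry of $W_F$
at the corresponding points makes all curvature leaves ellipsoids. In
Section \ref{lift} their antipodal maps give a finite reflection
group, as in Terng's construction \cite{Te}, and from this group we
build $\hat x$. The theorems are proved in Section \ref{proofs}. We do
not treat the local problem for hypersurfaces, nor submanifolds whose
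anisotropic normal bundle is not flat.

\section{Anisotropic parallel normal fields}\label{parallel}

In this section and the next, $M$ is simply connected and anisotropic
isoparametric, and $k\geq2$. We write $D$ for the derivative in
$\R^N$. We shall use the local theorem of Levi-Civita and Segre: a
connected Euclidean hypersurface with constant principal curvatures is
an open part of a hyperplane, a round sphere or a spherical cylinder
(see \cite{CR}).

A unit normal field $\nu$ is $F$-parallel if and only if the normal
component of $A_F\,d\nu$ vanishes. As $A_F$ is positive definite, this
determines the normal component of $d\nu$ from its tangential
component, which is given by $II_\nu$. So the $F$-parallel fields are
the horizontal sections of an Ehresmann connection on the unit normal
bundle. The fibres are compact and the connection is flat. Hence the
$F$-parallel fields form a smooth family
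$$\nu_\omega:M\to\Sp^{N-1},\qquad \omega\in\Omega\cong\Sp^{k-1},$$
and $\omega\mapsto\nu_\omega(p)$ is a diffeomorphism onto the unit
sphere of $T_p^\perp$ for each $p$.

Put $\xi_\omega=\phi\circ\nu_\omega$ and $S_\omega=S_{\nu_\omega}$.
Then $d\xi_\omega=-S_\omega$ by (\ref{Su}), and the normal component
of $dd\xi_\omega=0$ reads
\begin{equation}\label{sym}
II(S_\omega X,Y)=II(X,S_\omega Y).
\end{equation}
If $\partial$ is a derivative with respect to $\omega$, then
\begin{equation}\label{orth}
\langle\partial\xi_\omega,X\rangle_{\nu_\omega}
=\langle\partial\nu_\omega,X\rangle=0,\qquad X\in T_p.
\end{equation}
In particular, the $k-1$ coordinate derivatives of $\xi_\omega$ are
linearly independent modulo $T_p$.

Let $E_0(p)=\{X\in T_p: II(X,\cdot)=0\}$. Two subspaces of $T_p$ are
\emph{conjugate} if $II$ vanishes on their product.

\begin{lem}\label{diag}
Each $T_p$ has a basis in which $II$ is diagonal.
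\end{lem}

\begin{proof}
Let $u$ be a unit normal vector at $p$. The operator $S_u$ is
diagonalizable, and its eigenspaces are mutually conjugate by
(\ref{sym}). Its kernel is $\ker II_u$, and $II_u$ is definite on each
of the other eigenspaces.

Take any decomposition $T_p=E_0\oplus V_1\oplus\dots\oplus V_q$ into
mutually conjugate subspaces in which no $V_a$ can be split further.
We claim that $II_u$ is zero or nondegenerate on each $V_a$. Indeed,
$\ker II_u=E_0\oplus\bigoplus_aV_a'$ with $V_a'=V_a\cap\ker II_u$.
Since $\ker II_u$ has a conjugate complement, taking components in
$V_a$ gives $V_a=V_a'+V_a''$, where
$V_a''=\{X\in V_a:II(X,V_a')=0\}$. The sum is direct because
$V_a'\cap V_a''\subset E_0$. So $V_a'=0$ or $V_a'=V_a$.

It follows that $\ker II_{u_0}=E_0$ for generic $u_0$. Now choose the
decomposition so that it refines the eigenspaces of $S_{u_0}$. Then
$II_{u_0}$ is definite on $V_a$. For any $u$ there is $c$ such that
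$II_{u-cu_0}$ is degenerate on $V_a$, hence zero there. Thus on $V_a$
all the $II_u$ are multiples of one definite form, and $\dim V_a=1$.
\end{proof}

Let $\ell_1,\dots,\ell_g\subset T_p^\perp$ be the distinct lines
spanned by the nonzero diagonal entries of $II$. If $u$ is orthogonal
to $\ell_i$ and to no other $\ell_j$, then $K_i:=\ker II_u$ does not
depend on $u$. The $K_i$ are mutually conjugate, and
$$T_p/E_0=\bigoplus_iK_i/E_0,\qquad 0\neq II(K_i,K_i)\subset\ell_i .$$
Call $\{\omega:\nu_\omega(p)\perp\ell_i\}$ the $i$-th \emph{wall}. The
union of the walls is the set where $S_\omega$ does not have its
maximal rank, so it is independent of $p$. The same holds for the set
of \emph{simple} wall points, those lying on just one wall, since
these are the points near which the union is a smooth hypersurface.

For two simple wall points, the kernels of the operators $S_\omega$ at
$p$ are equal or conjugate, but not both. Both conditions are closed
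in $p$, so the same alternative holds on all of $M$. Hence
$E_0,K_1,\dots,K_g$ are smooth distributions. Each $K_i$ is
integrable, being the kernel of some $d\xi_\omega$. If $g=0$, then $M$
is an open part of an affine subspace, so we assume $g\geq1$.

The next proposition is the source of the rigidity.

\begin{pro}\label{leaf}
Each leaf $\Lambda$ of $K_i$ is a hypersurface in a translate of a
linear subspace $U\subset\R^N$. For a suitable inner product on $U$,
it is an open part of a product $\Sp^{m_i}\times E_0$ with $m_i\geq1$.
In particular, $E_0$ is a constant subspace of $\R^N$.
\end{pro}

\begin{proof}
Let $\omega_i$ be a simple point of the $i$-th wall. Take coordinates
$(t,w_1,\dots,w_{k-2})$ on $\Omega$, centred at $\omega_i$, in which
the wall is $\{t=0\}$. We write $\partial_t$ and
$\partial_\beta=\partial/\partial w_\beta$ for derivatives at
$\omega_i$, and $S_t$ for $S_{(t,0)}$.

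By (\ref{orth}), the map $(p,w)\mapsto\xi_{(0,w)}(p)$ has constant
rank, with kernel $K_i$. By the rank theorem, both $\xi_{\omega_i}$
and the image of the differential,
$$\mathcal T=\operatorname{Im}S_0\oplus
\operatorname{span}\{\partial_\beta\xi\},$$
are constant along $\Lambda$. So $u=\nu_{\omega_i}$ and the inner
product $\langle\,,\rangle_u$ are constant along $\Lambda$ as well. We
use this inner product for the rest of the proof.

Let $U$ be the orthogonal complement of $\mathcal T$ in $u^\perp$. It
is constant along $\Lambda$, has dimension $\dim K_i+1$, and contains
$K_i$ by (\ref{Su}) and (\ref{orth}). Hence $\Lambda$ is a
hypersurface in a translate of $U$. The orthogonal projection of
$\partial_t\xi$ to $U$ has the form
\begin{equation}\label{eta}
\eta=\partial_t\xi-\sum_\beta b_\beta\,\partial_\beta\xi
\end{equation}
with smooth functions $b_\beta$ on $M$. It is a nowhere vanishing
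normal field of $\Lambda$ in $U$, and $\eta\notin T_p$.

Let $\dot S$ be the compression of $\partial_tS_t$ to $K_i$.
Projecting $d(\partial_t\xi)=-\partial_tS_t$ to the fixed space $U$,
we get $d\eta=-\dot S$ along $\Lambda$. This is tangent to $\Lambda$,
so $\eta$ has constant length there. In the splitting
$T_p=K_i\oplus\operatorname{Im}S_0$ the off-diagonal blocks of $S_t$
are $O(t)$. Therefore
$$\lim_{t\to0}t^{-\dim K_i}\det(S_t-t\mu I)
=\det(\dot S-\mu I)\,\det\big(S_0|_{\operatorname{Im}S_0}\big).$$
The left side and the last factor are independent of $p$, so $\dot S$
has constant eigenvalues. Thus $\Lambda$ has constant principal
curvatures in the Euclidean space $U$.

Since $\eta\notin T_p$, the nullity of the second fundamental form of
$\Lambda$ is $E_0\neq K_i$. The theorem of Levi-Civita and Segre now
gives the stated form of $\Lambda$. In particular $E_0$ is constant
along every $K_i$, and these distributions span $TM$.
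\end{proof}

Thus $M$ is locally a cylinder $M'\times E_0$ with
$M'\subset E_0^\perp$. If $M$ is complete this holds globally, by the
de Rham decomposition.

\begin{lem}\label{cyl}
Let $E\subset\R^N$ be a subspace and $M'\subset E^\perp$. Then
$M'\times E$ is anisotropic isoparametric for $F$ if and only if $M'$
is so for the restriction $F'$ of $F$ to $\Sp^{N-1}\cap E^\perp$.
\end{lem}

\begin{proof}
The normal spaces agree, and the map $\phi'$ of $F'$ is $\phi$
followed by the orthogonal projection to $E^\perp$. An $F$-parallel
field is constant along $E$, as $S_\nu$ vanishes there. So the
parallel fields of the two submanifolds correspond, and the
$F'$-Weingarten operator is the one induced by $S_\nu$ on $T_p/E$.
\end{proof}

\emph{From now until the end of Section \ref{lift} we assume $E_0=0$},
and we write $E_i$ for $K_i$. Then $TM=E_1\oplus\dots\oplus E_g$, and
the leaves of $E_i$ are open parts of ellipsoids of dimension $m_i$.
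Let $\rho_i(p)$ be the vector from the centre of the ellipsoid through
$p$ to $x(p)$. The space $U_i=E_i\oplus\R\rho_i$ is constant along
each leaf, and we rescale its inner product so that $\rho_i$ has
length one. If $h_i$ is the induced metric on $E_i$, then for sections
$X,Y$ of $E_i$,
\begin{equation}\label{gauss}
D_X\rho_i=X,\qquad D_XY=\nabla^i_XY-h_i(X,Y)\rho_i,
\end{equation}
where $\nabla^i$ is the Levi-Civita connection of $h_i$ on the leaf.
The normal component of $\rho_i$ spans $\ell_i$. Hence \emph{the
vectors $\rho_i(p)$ are pairwise linearly independent modulo $T_p$.}

Let $\cP$ be the vector space of maps $\zeta:M\to\R^N$ such that
$$d\zeta(X)=\lambda_i(\zeta)X,\qquad X\in E_i,\quad i=1,\dots,g,$$
for some constants $\lambda_i(\zeta)$. It contains $x$ and the
constant maps. It will serve as a linear substitute for the space of
parallel normal fields.

\begin{pro}\label{P}
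All the maps $\xi_\omega$ and $\rho_i$ belong to $\cP$. The linear
forms $\lambda_1,\dots,\lambda_g$ on $\cP$ are pairwise independent.
\end{pro}

\begin{proof}
By (\ref{sym}), $S_\omega$ preserves the kernel of every $II_u$, hence
every $E_i$. For large $c$, the map $\xi_\omega+cx$ immerses a leaf of
$E_i$ as a hypersurface in a translate of $U_i$, with unit normal
$\rho_i$. Its shape operator is $-(c-S_\omega)^{-1}|_{E_i}$, which has
constant nonzero eigenvalues. By the theorem of Levi-Civita and Segre,
$S_\omega$ is a scalar on $E_i$. This scalar is an eigenvalue of
$S_\omega$, so it is constant on $M$. Thus $\xi_\omega\in\cP$, and the
derivatives of $\xi_\omega$ with respect to $\omega$ lie in $\cP$ too.

Since $\lambda_i(x)=1$ and
$\lambda_i(\xi_{\omega_i})=0\neq\lambda_j(\xi_{\omega_i})$ for
$j\neq i$, the $\lambda_i$ are pairwise independent.

Next we show that
\begin{equation}\label{Drho}
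D_Y\rho_i\in T_p+\R\rho_i\qquad\text{for all }Y\in T_p.
\end{equation}
This is clear for $Y\in E_i$. Let $X\neq0$ and $Y$ be local sections
of $E_i$ and $E_j$, $j\neq i$. Then $D_YX$ is tangent, and
$II(X,\cdot)$ takes values in $\ell_i$. Hence
$$D_YD_XX=D_XD_YX+D_{[Y,X]}X\in T_p+\R\rho_i .$$
As $D_Y\nabla^i_XX$ is tangent, (\ref{gauss}) gives (\ref{Drho}).

The field $\eta$ of (\ref{eta}) is a multiple of $\rho_i$ with a
factor that is constant on each leaf. Along the leaf,
$d\eta=-\dot S=\lambda_i(\partial_t\xi)\,\mathrm{id}$. So
$\eta=c\rho_i$ on $M$, with the nonzero constant
$c=\lambda_i(\partial_t\xi)$. Differentiating (\ref{eta}), we find
$$c\,D_Y\rho_i\equiv-\sum_\beta(Yb_\beta)\,\partial_\beta\xi\pmod{T_p}.$$
The vectors $\rho_i,\partial_1\xi,\dots,\partial_{k-2}\xi$ are
independent modulo $T_p$. By (\ref{Drho}), the $b_\beta$ are therefore
constant, and (\ref{eta}) shows that $\rho_i\in\cP$.
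\end{proof}

\section{The isoparametric lift}\label{lift}

Since $\lambda_i(\rho_i)=1$, the formula
$$s_i\zeta=\zeta-2\lambda_i(\zeta)\rho_i$$
defines a linear reflection of $\cP$. It should come from the
antipodal map of the leaves of $E_i$, but $M$ may contain only a small
piece of each ellipsoid. We therefore first continue the whole
structure along these ellipsoids.

\begin{lem}\label{reflect}
For each $i$ there is a permutation $j\mapsto j'$ of $\{1,\dots,g\}$
such that $\lambda_j\circ s_i\in\R\lambda_{j'}$ on $\cP$ and
$s_i\rho_j\in\R\rho_{j'}$.
\end{lem}

\begin{proof}
Put $i'=i$, and let $j\neq i$ below. Let $Z=\xi_{\omega_i}$, so that
$\lambda_i(Z)=0$ and $\lambda_j(Z)\neq0$. Elements of $\cP$ are
determined by their germs, so we may shrink $M$. Then $Z$ is a
submersion onto a submanifold $B\subset\R^N$, its fibres are the
leaves of $E_i$, and $T_{Z(p)}B=\bigoplus_{j\neq i}E_j(p)$.

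The spaces $U_i$ form a Euclidean vector bundle over $B$. Choose an
orthonormal frame $u_0,\dots,u_{m_i}$ of it and write
$\rho_i=\sum y_au_a$. The map $(Z,y)$ identifies $M$ with an open
subset of $\Sigma=B\times\Sp^{m_i}$ that meets every fibre.
Consequently, \emph{an identity which is polynomial in $y$ for each
$b\in B$, and which holds on $M$, holds on all of $\Sigma$.}

For $\zeta\in\cP$, the map $\zeta'=\zeta-\lambda_i(\zeta)\rho_i$ is a
function of $b$ alone. So $\zeta$ extends to $\Sigma$ by
$$\zeta(b,y)=\zeta'(b)+\lambda_i(\zeta)\sum_ay_au_a(b).$$
The involution $\tau(b,y)=(b,-y)$ satisfies
$\zeta\circ\tau=s_i\zeta$.

We now extend the distributions. On $M$, the form $d\rho_i$ takes
values in $TB\oplus U_i$, and hence so does each $du_a$. Thus every
$Y\in T_bB$ has a unique lift $\tilde Y$ to $B\times\R^{m_i+1}$ with
$d\rho_i(\tilde Y)\in T_bB$, and its vertical part is linear in $y$.
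On $M$ these lifts fill out $\bigoplus_{j\neq i}E_j$, so they are
tangent to $\Sigma$ everywhere.

Put $A_\zeta Y=d\zeta(\tilde Y)$. This is an endomorphism of $T_bB$
that depends affinely on $y$. On $M$ it acts on $E_j$ by the scalar
$\lambda_j(\zeta)/\lambda_j(Z)$. By Proposition \ref{P} we can choose
$\zeta_0$ for which these scalars are distinct. The projections $P_j$
onto the $E_j$ are then fixed polynomials in $A_{\zeta_0}$, and are
thereby defined on $\Sigma$. The identities
$$\sum_{j\neq i}P_j=I,\quad P_jP_l=\delta_{jl}P_j,\quad
\operatorname{tr}P_j=m_j,\quad
A_\zeta P_j=\frac{\lambda_j(\zeta)}{\lambda_j(Z)}P_j$$
persist on $\Sigma$. The lift of $\operatorname{Im}P_j$ therefore
extends $E_j$ to a distribution on $\Sigma$, spanned by vector fields
that are polynomial in $y$.

The map $\tau$ preserves lifts, and
$A_\zeta(b,-y)=A_{s_i\zeta}(b,y)$. Comparing joint eigenspaces, we
obtain an involution $j\mapsto j'$ with
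\begin{equation}\label{perm}
d\tau(E_j)=E_{j'},\qquad
\frac{\lambda_j\circ s_i}{\lambda_j(Z)}=\frac{\lambda_{j'}}{\lambda_{j'}(Z)} .
\end{equation}

It remains to keep track of the centres of the ellipsoids. For
$\zeta\in\cP$ and $q\in\Sigma$, let $r_j(\zeta,q)$ be the dimension of
the span of the tensors
$$X_1\cdots X_a(\zeta\otimes\zeta)(q),\qquad a\geq1,$$
where $X_1,\dots,X_a$ run over the sections of $E_j$, or equivalently
over a spanning set of sections. Put $d_j=(m_j+1)(m_j+2)/2$.

Suppose that $q\in M$ and $c=\lambda_j(\zeta)\neq0$. On the leaf of
$E_j$ through $q$ we have $\zeta=c\rho_j+v$ with $v$ constant. The
leaf is part of a sphere, so by analyticity $r_j(\zeta,q)$ is the
dimension, modulo constants, of the space of functions $Q(c\rho_j+v)$
on this sphere, where $Q$ runs over the quadratic forms on $\R^N$.
There are three cases.
\begin{itemize}
\item If $v=0$, the dimension is $d_j-1$.
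\item If $v\notin U_j$, all polynomials of degree at most two in
$\rho_j$ occur, and the dimension is $d_j+m_j$.
\item If $0\neq v\in U_j$, the dimension is $d_j$. For if a quadratic
form $Q$ on $U_j$ is constant on the sphere $|z-v|=|c|$, then
$Q-\mathrm{const}$ is a multiple of $|z-v|^2-c^2$, and the linear term
forces $Q=0$.
\end{itemize}
So $r_j(\zeta,q)<d_j$ if and only if $v=0$.

The inequality $r_{j'}(\rho_{j'},\cdot)<d_{j'}$ holds on $M$. It
expresses the vanishing of minors that are polynomial in $y$, so it
holds on $\Sigma$. By (\ref{perm}), for $q\in M$,
$$r_j(s_i\rho_{j'},q)=r_{j'}(\rho_{j'},\tau q)<d_{j'}=d_j,$$
and $\lambda_j(s_i\rho_{j'})\neq0$. Hence $s_i\rho_{j'}$ is a constant
multiple of $\rho_j$. Applying $s_i$ finishes the proof.
\end{proof}

Let $\cR\subset\cP$ be the span of the maps $\rho_1,\dots,\rho_g$. Its
dimension may exceed $k$.

\begin{cor}\label{coxeter}
There is an inner product $(\,,)$ on $\cR$ such that
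\begin{equation}\label{root}
\lambda_i(\zeta)=\frac{(\zeta,\rho_i)}{(\rho_i,\rho_i)},\qquad\zeta\in\cR .
\end{equation}
Every element of $\cP$ is the sum of an element of $\cR$ and a
constant.
\end{cor}

\begin{proof}
Let $\Gamma\subset GL(\cR)$ be the group generated by the $s_i$. It
permutes the lines $\R\rho_j$. Write $\cR=\bigoplus\cR_a$, with as
many nonzero summands as possible, so that each $\rho_j$ lies in one
summand. If $\rho_i$ and $\rho_j$ lie in different summands, then
$\lambda_i(\rho_j)=0$, because $s_i\rho_j$ must lie in a single
summand. So $\Gamma$ preserves each $\cR_a$ and acts on it with
determinant $\pm1$. By maximality, an element of $\Gamma$ that fixes
all the lines is a scalar on each $\cR_a$, hence $\pm1$. Thus $\Gamma$
is finite, and any $\Gamma$-invariant inner product satisfies
(\ref{root}).

The unit vectors of the lines $\R\rho_j$ now form a root system, not
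necessarily crystallographic. Number them so that
$\rho_1,\dots,\rho_r$ span the lines of a system of simple roots.
These vectors form a basis of $\cR$, and every root is the image of a
simple root under a product of $s_1,\dots,s_r$. By Lemma
\ref{reflect}, each $\lambda_j$ is then a linear combination of
$\lambda_1,\dots,\lambda_r$ on the whole of $\cP$. Given
$\zeta\in\cP$, choose $\zeta_0\in\cR$ on which these $r$ forms take
the same values. Then $d(\zeta-\zeta_0)=0$.
\end{proof}

\begin{pro}\label{thelift}
There are a Euclidean space $V$, a full isoparametric immersion
$\hat x:M\to V$ with curvature distributions $E_1,\dots,E_g$ and no
vanishing curvature normal, and a linear map $\pi:V\to\R^N$, such that
$x=\pi\circ\hat x+\mathrm{const}$. Each $\zeta\in\cR$ is of the form
$\pi\circ\hat\zeta$ for a parallel normal field $\hat\zeta$ of
$\hat x$.
\end{pro}

\begin{proof}
Write $X_i$ for the component of $X$ in $E_i$, and put
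$$\alpha(X,Y)=-\sum_ih_i(X_i,Y_i)\,\rho_i\in\cR .$$
By (\ref{gauss}), $\nabla_XY=D_XY-\alpha(X,Y)(p)$ is tangent. It
defines a torsion-free connection which restricts to $\nabla^i$ on the
leaves of $E_i$. On the bundle $\mathcal V=TM\oplus(M\times\cR)$
define a connection by
$$\hat D_X(Y,\zeta)=\big(\nabla_XY+d\zeta(X),\ \alpha(X,Y)\big),$$
for vector fields $Y$ and fixed $\zeta\in\cR$. The evaluation map
$e(Y,\zeta)=Y+\zeta(p)$ satisfies $e\circ\hat D=D\circ e$.

\emph{The connection $\hat D$ is flat.} Its curvature $\hat R$ takes
values in $\ker e$, and $e$ is injective on $TM$. So it suffices to
show that the $\cR$-component of $\hat R$ vanishes. For
$\hat R(X,Y)\zeta$ this component is
$\alpha(X,d\zeta(Y))-\alpha(Y,d\zeta(X))=0$. For sections $X,Y,Z$ of
$E_i,E_j,E_l$, the $\cR$-component of $\hat R(X,Y)Z$ is
$$\sigma=X\alpha(Y,Z)-Y\alpha(X,Z)+\alpha(X,\nabla_YZ)
-\alpha(Y,\nabla_XZ)-\alpha([X,Y],Z).$$
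It lies in the span of $\rho_i,\rho_j,\rho_l$, and its evaluation at
$p$ lies in $T_p$. If this span has dimension at most two, then
$\sigma=0$, because the $\rho_a(p)$ are pairwise independent modulo
$T_p$.

Otherwise $\lambda_i,\lambda_j,\lambda_l$ are linearly independent, by
(\ref{root}). The $E_l$-component of $dd\zeta(X,Y)=0$ is
$$(\lambda_j-\lambda_l)(\zeta)\,(\nabla_XY)_l
=(\lambda_i-\lambda_l)(\zeta)\,(\nabla_YX)_l .$$
As this holds for all $\zeta\in\cR$, we get
$(\nabla_XY)_l=(\nabla_YX)_l=0$. The same is true after any
permutation of the three fields, so every term of $\sigma$ vanishes.

We can therefore identify each fibre of $\mathcal V$ with the space
$V$ of parallel sections. Then $e$ becomes a fixed linear map $\pi$,
and $(0,\zeta)$ becomes a map $\hat\zeta:M\to V$ with
$\pi\circ\hat\zeta=\zeta$. The $V$-valued form $X\mapsto(X,0)$ is
closed, since $\nabla$ is torsion-free and $\alpha$ is symmetric. Let
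$\hat x$ be a primitive. It is an immersion, $dx=\pi\circ d\hat x$,
and $d\hat\zeta=\lambda_i(\zeta)\,d\hat x$ on $E_i$.

\emph{The Euclidean structure.} Let $G(p)$ be the inner product on
$V=E_1\oplus\dots\oplus E_g\oplus\cR$ for which the summands are
orthogonal and
$$G|_{E_i}=(\rho_i,\rho_i)\,h_i,\qquad G|_{\cR}=(\,,).$$
We show that $G$ is independent of $p$. Clearly
$(XG)(\hat\zeta_1,\hat\zeta_2)=0$. For $X\in E_i$ and tangent $Y$,
(\ref{root}) gives
$$(XG)(\hat\zeta,Y)=-\lambda_i(\zeta)(\rho_i,\rho_i)\,h_i(X,Y_i)
+(\zeta,\rho_i)\,h_i(X,Y_i)=0.$$
So the $V^*$-valued $1$-form $dG(\hat\zeta,\cdot)$ vanishes. Its
exterior derivative, evaluated on $X\in E_i$ and $Y\in E_j$, yields
$$\lambda_j(\zeta)\,(XG)(Y,\cdot)=\lambda_i(\zeta)\,(YG)(X,\cdot),
\qquad\zeta\in\cR .$$
For $i\neq j$ the forms $\lambda_i,\lambda_j$ are independent on
$\cR$, so $(XG)(Y,\cdot)=0$. Finally, the restriction of $XG$ to
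$E_i\times E_i$ is $(\rho_i,\rho_i)\nabla^i_Xh_i=0$. Thus $G$ is
constant.

With respect to $G$, the $\hat\zeta$ are parallel normal fields of
$\hat x$ which span the normal spaces, and their shape operators have
the constant eigenvalues $-\lambda_i(\zeta)$. So $\hat x$ is
isoparametric. Its curvature normals $-\hat\rho_i/(\rho_i,\rho_i)$ are
nonzero and distinct. They span the normal spaces, so $\hat x$ is
full.
\end{proof}

\section{Proofs of the main results}\label{proofs}

We recall the following facts from the classical theory (\cite{Te},
\cite{PT}, \cite{BCO}). The image of a connected isoparametric
immersion is open in a complete, properly embedded, real algebraic
isoparametric submanifold $\hat M$. This is a product of a Euclidean
space and irreducible compact factors. If no curvature normal
vanishes, then $\hat M$ is compact and lies in a sphere, which we
centre at $0$. In that case:
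\begin{itemize}
\item[(T1)] Parallel normal fields are globally defined and real
analytic. The leaves of $E_i$ are whole round spheres, and their
radius vectors $\hat\rho_i$ are parallel normal fields. The spaces
$E_i\oplus\R\hat\rho_i$ and $\bigoplus_{j\neq i}E_j$ are constant
along these spheres. If $\hat M$ is full, the $\hat\rho_i$ span the
normal spaces.
\item[(T2)] The images $\zeta(\hat M)$ of the parallel normal fields
$\zeta$ are the leaves of a singular foliation of the ambient space.
Each leaf meets each normal space in an orbit of the Coxeter group. A
leaf is regular if and only if $\zeta$ is an immersion, and then its
normal space at $\zeta(p)$ is $T_p^\perp$. The regular leaves fill an
open dense cone, whose points we call regular vectors.
\end{itemize}

\begin{lem}\label{tangent}
If $\hat M$ is compact and full, then every vector $v$ of the ambient
space is tangent to $\hat M$ at some point.
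\end{lem}

\begin{proof}
Choose $p$ where the normal component of $v$ is shortest. Along the
sphere of $E_i$ through $p$, the parallel normal fields orthogonal to
$\hat\rho_i$ are constant, while $\langle v,\hat\rho_i\rangle$
vanishes somewhere. By minimality, $\langle v,\hat\rho_i(p)\rangle=0$.
This holds for every $i$, so $v\in T_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is complete we pass to its universal cover. If $F$ is analytic
it suffices to argue locally, because two closed connected analytic
submanifolds of the same dimension that share an open set coincide. By
Proposition \ref{leaf} and Lemma \ref{cyl} we may assume $E_0=0$.

Let $\hat x$ and $\pi$ be given by Proposition \ref{thelift}, and let
$\hat M\subset V$ be the compact full isoparametric submanifold
containing $\hat x(M)$. It is enough to show that $\pi$ is injective,
since the inner product of $V$ can then be carried to $\pi(V)$ and
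extended to $\R^N$. By Lemma \ref{tangent}, this follows if $\pi$ is
injective on every tangent space of $\hat M$.

Suppose that $M$ is complete. Since $\pi$ is Lipschitz, the metric
induced by $\hat x$ is complete too. Hence $\hat x(M)=\hat M$, and we
are done because $x$ is an immersion.

Suppose that $F$ is analytic, and fix $\omega$ outside the walls. By
Corollary \ref{coxeter}, $\xi_\omega=\pi\circ\hat\zeta+c$ for some
$\zeta\in\cR$, with all $\lambda_i(\zeta)\neq0$. This formula extends
$\xi_\omega$ analytically to $\hat M$. The extension takes values in
the compact analytic hypersurface $W_F$, so
$\nu=\phi^{-1}\circ\xi_\omega$ extends analytically as well. For
$X\in E_i$ and $Y\in E_j$, the identities
\begin{equation}\label{cont}
\langle\nu,\pi X\rangle=0,\qquad
\lambda_i(\zeta)\langle\pi X,\pi Y\rangle_\nu
=\frac{G(X,Y)}{(\rho_i,\rho_i)}\,\langle\nu,\pi\hat\rho_i\rangle
\end{equation}
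hold on $\hat x(M)$ by (\ref{Su}) and (\ref{gauss}), and hence on all
of $\hat M$.

By (\ref{cont}), the spaces $\pi E_i$ are mutually orthogonal for
$\langle\,,\rangle_\nu$. So $\pi$ is injective on a tangent space as
soon as it is injective on each $E_i$. Suppose that this holds at $p$.
Then (\ref{cont}) gives $\langle\nu,\pi\hat\rho_i\rangle\neq0$, so
$\pi$ is injective on $E_i\oplus\R\hat\rho_i$ as well as on
$\bigoplus_{j\neq i}E_j$. By (T1), $\pi$ is then injective on the
tangent spaces of $\hat M$ along the whole sphere of $E_i$ through
$p$. Any two points of $\hat M$ are joined by a chain of curvature
spheres, since the $E_i$ span the tangent bundle. This completes the
proof.
\end{proof}

Corollary \ref{list} now follows from the product decomposition
recalled above and Thorbergsson's theorem \cite{Th}.

\begin{proof}[Proof of Theorem \ref{wulff}]
(1) Suppose that $M$ is anisotropic isoparametric, and apply Sections
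\ref{parallel} and \ref{lift} to its universal cover. The $\rho_i$ are
the radius vectors of the curvature spheres, so the elements of $\cR$
are parallel normal fields in the classical sense. By Corollary
\ref{coxeter}, $\xi_\omega=\zeta_\omega+c_\omega$ with
$\zeta_\omega\in\cR$. The image of $\xi_\omega$ is thus a translate of
a leaf, and the leaf is regular when $\omega$ is outside the walls.
Every unit vector is normal to the compact manifold $M$ somewhere, so
these images cover $W_F$. Those with $\omega$ outside the walls have
dense union.

Conversely, assume the density condition. Then there is a dense set of
regular unit vectors $u$ such that
$\phi(u)\in\mathcal L+c\subset W_F$ for some regular leaf $\mathcal L$
and some $c$. Let such a $u$ be normal to $M$ at $p$. It is also
normal to $\mathcal L$ at $q=\phi(u)-c$. By (T2), a regular vector
lies in only one normal space of $M$, namely that of its own leaf.
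Hence the normal space of $\mathcal L$ at $q$ is $T_p^\perp$, and in
particular $q\in T_p^\perp$.

Let $\zeta$ be the parallel normal field with $\zeta(p)=q$. Then
$\zeta(M)=\mathcal L$, so $\zeta+c$ immerses $M$ in $W_F$ with the
same tangent spaces as $M$. Therefore $\phi^{-1}\circ(\zeta+c)$ is an
$F$-parallel normal field through $u$ with constant anisotropic
principal curvatures.

The pairs $(p,u)$ obtained in this way are dense in the unit normal
bundle, as the Gauss map is a local diffeomorphism at regular normal
vectors. At these pairs the curvature of the Ehresmann connection of
Section \ref{parallel} vanishes, and so do the horizontal derivatives
of the characteristic polynomial of $S_u$. By continuity they vanish
everywhere, so $M$ is anisotropic isoparametric.

(2) If $W_F$ is a union of leaves, then (1) applies, because the
regular vectors form an open dense cone. Conversely, suppose that $M$
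is anisotropic isoparametric, and let $\mathcal L=\zeta(M)$ be a
regular leaf with $\mathcal L+c\subset W_F$. The hypotheses give
$\mathcal L=-\mathcal L$ and $W_F=-W_F$, so also
$\mathcal L-c\subset W_F$. By Lemma \ref{tangent}, $c\in T_p$ for some
$p$. Then $\zeta(p)-c\in W_F$ lies in the tangent hyperplane of $W_F$
at $\zeta(p)+c$. Strict convexity gives $c=0$. By (1), a dense subset
of $W_F$ is a union of leaves. Since $\zeta(M)$ depends continuously
on $\zeta$, the same holds for $W_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Part (1) follows from Proposition \ref{leaf}, Lemma \ref{cyl} and
Proposition \ref{thelift}, after multiplying $\hat x$ by the factor
$E_0$.

For (2), we may project along the image of the Euclidean factor of
$\hat x$ and use Lemma \ref{cyl}. So assume that no curvature normal
vanishes. Put $x=\pi\circ\hat x$, $\hat\rho_i=-n_i/|n_i|^2$ and
$\rho_i=\pi\circ\hat\rho_i$. Near $p_0$ the map $x$ is an immersion,
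to which $T_p$ now refers. The leaves of $E_i$ are open parts of
ellipsoids, (\ref{gauss}) holds, and we define $\cP$ as in Section
\ref{parallel}. It contains the image under $\pi$ of every parallel
normal field of $\hat x$.

Let $u(\omega)$, $\omega\in\Sp^1$, be an arclength parametrization of
the unit circle of $T_{p_0}^\perp$, and put
$f_i(\omega)=\langle u(\omega),\rho_i(p_0)\rangle$. By hypothesis,
each $f_i$ has two simple zeros, and different $f_i$ have no common
zero. We construct a smooth closed curve
$\omega\mapsto\xi_\omega\in\cP$ such that
\begin{itemize}
\item[(a)] the normal component of $\xi_\omega(p_0)$ is $u(\omega)$;
\item[(b)] $\lambda_i(\xi_\omega)f_i(\omega)>0$ whenever
$f_i(\omega)\neq0$.
\end{itemize}

The vector $\pi^*u(\omega)$ is normal to $\hat x$ at $p_0$. Extend it
to a parallel field, apply $\pi$, and subtract the value at $p_0$.
This gives $Z_\omega\in\cP$ with $Z_\omega(p_0)=0$ and
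$\lambda_i(Z_\omega)=f_i(\omega)/|\hat\rho_i|^2$. The curve
$Z_\omega+u(\omega)$ satisfies (a) and (b). Near a zero $\omega_*$ of
$f_i$, so does the curve
\begin{equation}\label{model}
\xi_{\omega_*+t}=Z_{\omega_*}+\frac{\sin t}{f_i'(\omega_*)}\,\rho_i
+\cos t\;u(\omega_*).
\end{equation}
Both conditions are convex. A partition of unity therefore gives a
closed curve that satisfies them and has the form (\ref{model}) near
every zero of every $f_i$.

Put $\gamma(\omega)=\xi_\omega(p_0)$. Where no $f_i$ vanishes, the map
$(p,\omega)\mapsto\xi_\omega(p)$ parametrizes a hypersurface near
$\gamma(\omega)$, with normal $u(\omega)$ at that point. Its second
fundamental form there is
$$-\sum_i\lambda_i(\xi_\omega)f_i(\omega)\,h_i-d\omega^2,$$
which is negative definite.

At a zero $\omega_*$ of $f_i$, the map $Z_{\omega_*}$ has constant
rank. Let $B$ be its image, over which the spaces
$U_i=E_i\oplus\R\rho_i$ form a Euclidean vector bundle as in Lemma
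\ref{reflect}. The image of (\ref{model}) lies in the smooth
hypersurface
$$(b,v)\mapsto b+\frac{v}{f_i'(\omega_*)}+\sqrt{1-|v|^2}\;u(\omega_*),
\qquad b\in B,\quad v\in(U_i)_b\ \text{small},$$
and for $t\neq0$ the two parametrizations describe the same germ. The
normal at $\gamma(\omega_*)$ is $u(\omega_*)$. The second fundamental
form there is
$$-\sum_{j\neq i}\lambda_j(Z_{\omega_*})f_j(\omega_*)\,h_j-|dv|^2 .$$
The mixed terms vanish because derivatives of sections of $U_i$ lie in
$TB\oplus U_i$. This form is again negative definite.

We have obtained a smooth hypersurface of positive curvature along the
closed curve $\gamma$. By (a), for $\omega'\neq\omega$,
$$\langle\gamma(\omega')-\gamma(\omega),u(\omega)\rangle
=\cos(\omega'-\omega)-1<0 .$$
By compactness, a thin compact neighbourhood of $\gamma$ in this
hypersurface is embedded and lies strictly on one side of each of its
tangent hyperplanes, apart from the point of contact. By a theorem of
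Ghomi \cite[Theorem 1.1.1]{Gh}, a compact embedded hypersurface with
boundary which has this property and definite second fundamental form
lies in a smooth closed hypersurface of positive curvature. After a
translation, which we add to all the $\xi_\omega$, the latter is the
Wulff shape of its support function $F$.

For $p$ near $p_0$ and all $\omega$ we now have
$\xi_\omega(p)\in W_F$. The vector
$\nu_\omega(p)=\phi^{-1}(\xi_\omega(p))$ is normal to $T_p$ when
$\xi_\omega$ is an immersion, and hence for all $\omega$ by
continuity. The map $\omega\mapsto\nu_\omega(p)$ into the unit normal
circle has degree one, so it is onto. Since $\xi_\omega\in\cP$, each
$\nu_\omega$ is $F$-parallel with constant anisotropic principal
curvatures. Hence $x$ is anisotropic isoparametric near $p_0$.
\end{proof}

\end{document}
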